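\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Interpolation on Jets by Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $k$ denotes a field of characteristic zero.

An {\em $r$-jet} on a line $L\subset\PP^n_k$ is a subscheme of the form
$rx$, where $x$ is a point of $L$. Fix a degree $d\geq 0$ and put
$N=\binom{n+d}{d}$. The {\em number of conditions} imposed by a closed
subscheme $Y\subset\PP^n$ is the rank of the restriction map
$$H^0(\PP^n,\OO_{\PP^n}(d))\longrightarrow H^0(Y,\OO_Y(d)),$$
and $Y$ has {\em maximal rank in degree $d$} when this map is injective
or surjective.

Eastwood \cite{E1,E2} determined, by long specialisation arguments,
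which generic unions of jets have maximal rank. Theorem \ref{main}
below is the refinement of his result due to Alexander and Hirschowitz
\cite[theorem 1.2]{AH}, whose proof is the simplest earlier one known to
us. They add free points and run a lexicographic induction on the
lengths. The inductive step rests on a Wronskian lemma and, in the
plane, on locating the roots of an auxiliary quadratic; the extremal
cases are settled by specialisation.

The proof given here has one step. If the conditions imposed by the
jets satisfy a linear relation, we differentiate that relation, and find
that the lines involved in it impose fewer conditions than the total
length of the jets they carry (proposition \ref{key}). This needs no
induction on the lengths and no specialisation, and it is the same in
every dimension. It then remains only to write down the number of
conditions imposed by a union of lines.

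For a single curve, differentiating a relation is a classical way of
proving the Wronskian criterion (see \cite{BD} for the history of this
criterion). Our observation is that the argument applies to all the
lines at once, because each has its own parameter. The principle of
passing from a union of curves to generic jets on them is stated in the
closing note of \cite{AH}. The inequalities in proposition \ref{key} are
those of Rado's theorem on independent transversals \cite{R}, which
gives the analogous statement for distinct generic points in place of
jets. For the related problem of general curvilinear schemes, not
confined to given curves, see Ciliberto and Miranda \cite{CM}. None of
these results is used in the proof.

\begin{defn}\label{gp}
Distinct lines $L_1,\ldots,L_m$ of $\PP^n$, pairwise disjoint if
$n\geq 3$, are {\em in general position} when every union of some of
them has maximal rank in all degrees.
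\end{defn}

Distinct lines in the plane always have this property. For $n\geq 3$
generic lines have it, by the theorem of Hartshorne and Hirschowitz
\cite{HH}; as in \cite{AH}, that theorem serves only to supply lines
satisfying the hypothesis. Disjointness is left implicit in \cite{AH},
where it is used in section 2.2 to count $d+1$ conditions for each line.
The theorem is false without it: two incident lines in $\PP^3$ have
maximal rank in all degrees, but $2$-jets on them are coplanar and so
do not have maximal rank in degree $1$. Proposition \ref{key} covers such
configurations as well.

\begin{thm}\label{main}
Suppose that $L_1,\ldots,L_m\subset\PP^n_k$ are lines in general
position, and that $r_1\geq\cdots\geq r_m\geq 1$ are integers with
$r_1+\cdots+r_m\leq N$. Write $J_i$ for the generic $r_i$-jet on $L_i$.
For $J=J_1\cup\cdots\cup J_m$ to have maximal rank in degree $d$, it is
necessary and sufficient that $r_1\leq d+1$ and that, when $n=2$,
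$$r_1+\cdots+r_s\leq ds+1-\binom{s-1}{2}\qquad(1\leq s\leq d+1),$$
where $r_s=0$ for $s>m$.
\end{thm}

Since the length of $J$ is at most $N$, maximal rank means here that
$J$ imposes $r_1+\cdots+r_m$ conditions.

We now write these conditions in coordinates. Choose
$a_i,b_i\in k^{n+1}$ spanning $L_i$, and let $K=k(t_1,\ldots,t_m)$ with
the $t_i$ independent variables. The generic jet $J_i$ is the divisor
$r_ix_i$ on $L_i$, defined over $K$, where $x_i=[a_i+t_ib_i]$. Let
$$v_i\in k[t_i]^N\subset K^N$$
be the vector of values at $a_i+t_ib_i$ of the $N$ monomials of degree
$d$, and let $v_i^{(j)}$ be its $j$-th derivative with respect to $t_i$.
Identify a form $F$ of degree $d$ over $K$ with its vector of
coefficients. Taylor's formula, applied to each monomial, gives
$$F\bigl(a_i+(t_i+u)b_i\bigr)=
\sum_{j\geq 0}\bigl(v_i^{(j)}\cdot F\bigr)\,\frac{u^j}{j!}.$$
Thus $F$ vanishes on $J_i$ exactly when $v_i^{(j)}\cdot F=0$ for
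$j<r_i$, and it vanishes on $L_i$ exactly when $v_i^{(j)}\cdot F=0$ for
all $j$. For $I\subset\{1,\ldots,m\}$, let $h(I)$ be the number of
conditions imposed by $\bigcup_{i\in I}L_i$. This rank is the same over
$K$ as over $k$, so
$$h(I)=\dim_K W_I,\qquad\mbox{where}\quad
W_I=\mathrm{span}_K\{\,v_i^{(j)} : i\in I,\ j\geq 0\,\}.$$

\section{The proof}

\begin{prop}\label{key}
Let $L_1,\ldots,L_m$ be any lines in $\PP^n_k$ and $r_1,\ldots,r_m$ any
positive integers. The union $J$ of the generic $r_i$-jets on the $L_i$
imposes $r_1+\cdots+r_m$ conditions in degree $d$ if and only if
\begin{equation}\label{hall}
\sum_{i\in I}r_i\leq h(I)\qquad
\mbox{for every non-empty }I\subset\{1,\ldots,m\}.
\end{equation}
\end{prop}

\noindent{\bf Proof.}
We have to show that (\ref{hall}) is equivalent to the linear
independence over $K$ of the vectors $v_i^{(j)}$, $1\leq i\leq m$,
$0\leq j<r_i$. If they are independent then (\ref{hall}) holds, since
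those with $i\in I$ lie in $W_I$.

If they are dependent, take a non-trivial relation. Let $I$ be the set
of indices $i$ occurring in it and, for $i\in I$, let $e_i<r_i$ be the
highest order of a derivative of $v_i$ that occurs:
\begin{equation}\label{rel}
\sum_{i\in I}\ \sum_{j=0}^{e_i}c_{i,j}\,v_i^{(j)}=0,
\qquad c_{i,j}\in K,\quad c_{i,e_i}\neq 0.
\end{equation}
Let $E\subset K^N$ be the $K$-subspace generated by the $v_i^{(j)}$ with
$i\in I$ and $0\leq j\leq e_i$. These generators are dependent, so
$\dim E<\sum_{i\in I}r_i$.

Fix $i\in I$ and let $\partial=\partial/\partial t_i$ act on $K^N$
coordinatewise. For $l\neq i$ the vector $v_l$ does not involve $t_i$.
Hence $\partial$ sends every generator of $E$, except perhaps
$v_i^{(e_i)}$, to zero or to another generator. Applying $\partial$ to
(\ref{rel}) therefore gives
$$c_{i,e_i}\,v_i^{(e_i+1)}\equiv 0\pmod{E},$$
the terms in which a coefficient is differentiated being in $E$ too. So
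$\partial$ also sends $v_i^{(e_i)}$ into $E$, and by the Leibniz rule
$\partial E\subset E$. In particular $E$ contains all the derivatives of
$v_i$.

This holds for each $i\in I$. Hence $W_I\subset E$, and
$h(I)\leq\dim E<\sum_{i\in I}r_i$, so that (\ref{hall}) fails.
\hfill$\Box$

\subsection{Proof of theorem \ref{main} in the plane}

Let $I$ have $s$ elements. The forms vanishing on $s$ distinct lines of
$\PP^2$ are the multiples of the product of their equations. If $s>d+1$,
then $h(I)=N$ and the inequality in (\ref{hall}) holds by hypothesis. If
$s\leq d+1$, then
$$h(I)=\binom{d+2}{2}-\binom{d+2-s}{2}=ds+1-\binom{s-1}{2}.$$
The largest sum of $s$ of the lengths is $r_1+\cdots+r_s$, so
(\ref{hall}) amounts to the inequalities of the theorem with $s\leq m$.
The first of these is $r_1\leq d+1$. Those with $m<s\leq d+1$ follow from
the one with $s=m$, because the bound increases with $s$. \hfill$\Box$

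\subsection{Proof of theorem \ref{main} in $\PP^n$, $n\neq 2$}

The lines are disjoint (for $n=1$ there is only one), so general
position gives $h(I)=\min\bigl(N,\,(d+1)|I|\bigr)$. As the sum of all
the lengths is at most $N$, condition (\ref{hall}) says that
$\sum_{i\in I}r_i\leq(d+1)|I|$ for all $I$, which is to say
$r_1\leq d+1$. \hfill$\Box$

\bigskip

Note: the same argument gives the number of conditions imposed by $J$
for arbitrary lines and lengths. With $h(\emptyset)=0$, it is
$$\min_{I\subset\{1,\ldots,m\}}\Bigl(h(I)+\sum_{i\notin I}r_i\Bigr).$$
Each term is clearly an upper bound. To obtain equality, let $I$ be the
set of all indices occurring in some relation among the $v_i^{(j)}$,
$j<r_i$. By the proof of proposition \ref{key}, those of these vectors
with $i\in I$ span $W_I$. The others occur in no relation, so they are
independent modulo $W_I$.

\end{document}
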